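\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[$PGL_2(q)$-orbits of codimension two subspaces]{On the $PGL_2(q)$-orbits of codimension two subspaces of $PG(n,q)$ and ordinary hyperelliptic curves in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbits of generic lines of $PG(3,q)$ under the group $PGL_2(q)$ of the twisted cubic are known. We study the same problem for generic subspaces of codimension two in $PG(n,q)$, for every $n\geq 3$. In characteristic $3$ we show that these subspaces are in equivariant bijection with the binary forms of degree $2n-2$ that define ordinary hyperelliptic curves. The number of orbits is $(q-1)q^{2n-6}+O_\ep(q^{n-2+\ep n})$, uniformly in $q$ and $n$, and for $n\leq 5$ we find the exact number of orbits of each size. For every fixed prime power $q$ we obtain an asymptotic formula for the number of orbits with any prescribed stabilizer. Along the way we prove the conjecture of Garton, Thunder and Weir on the $a$-numbers of hyperelliptic curves in characteristic $3$.
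\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

Let $n\geq 3$, and let $C$ be the \emph{rational normal curve} in $PG(n,q)$, parametrized by
\[ (s,t)\mapsto (s^n,s^{n-1}t,\dots,t^n). \]
The group $G=PGL_2(q)$ acts on $PG(n,q)$ and preserves $C$. By a \emph{generic subspace} we mean a subspace $L$ of codimension two which, over $\overline{\bF_q}$, misses $C$ and lies in no hyperplane containing an osculating plane of $C$. The hyperplanes through $L$ form a pencil $U_L$ of binary forms of degree $n$. Thus $L$ is generic when the members of $U_L$ have no common root and no nonzero member has a triple root. A pencil of any degree with these two properties is also called generic. For $n=3$ the generic subspaces are the lines of the class $\mO_6$ of \cite{Hirschfeld}.

\begin{prob}\label{mainproblem}
Classify the generic subspaces of $PG(n,q)$ into $G$-orbits, and count the orbits of each size.
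\end{prob}

For $n=3$ the answer was conjectured by Davydov, Marcugini and Pambianco \cite{DMP1}. It was established by Ceria and Pavese \cite{CP} in characteristic $2$, by Kaipa, Patanker and Pradhan \cite{KPP} in characteristic greater than $3$, and by Kaipa and Pradhan \cite{KP} in characteristic $3$. The main theorem of \cite{KP} states that there are $q/3$, $q-1$ and $(2q-6)/3$ orbits of sizes $|G|$, $|G|/2$ and $|G|/4$, and no others. It rests on an equivariant bijection between generic lines and squarefree binary quartics with nonzero middle coefficient. Later work treats the smallest fields \cite{DMP2} and the classification of rational functions of degree three \cite{HPQZ}. For arbitrary $n$, Hou \cite{Hou} found the number of equivalence classes of rational functions of degree $n$, that is, the total number of orbits of pencils without a common root. His formula does not separate the generic orbits, or the orbits of different sizes. We know of no solution of Problem \ref{mainproblem} for any $n\geq4$.

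We extend the classification of \cite{KP} to all dimensions.

\begin{theorem*}
Let $q$ be a power of $3$ and let $n\geq3$. The generic subspaces of $PG(n,q)$ are in $G$-equivariant bijection with the squarefree binary forms $f$ of degree $2n-2$, taken up to scalars, for which the curve $y^2=f$ is ordinary. They form $(q-1)q^{2n-6}+O_\ep(q^{n-2+\ep n})$ orbits.
\end{theorem*}

The form attached to $L$ is the Wronskian $f_L$ of $U_L$. Its roots are the points of $C$ whose tangent lines meet $L$, so for $n=3$ it is the quartic used in \cite{KP}. The injectivity of $L\mapsto f_L$ is closely related to earlier work. In characteristic $3$, Osserman's formula \cite{Osserman} gives exactly one class of rational functions of degree $n$ simply ramified at $2n-2$ general points. Eberhart \cite[Theorem 3.2]{Eberhart} deduced that a simply ramified function with rational ramification points is equivalent to one defined over the ground field. What we add is the exact image of $L\mapsto f_L$ and an explicit inverse.

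To count orbits we must then count ordinary curves. The computations of Cais, Ellenberg and Zureick-Brown \cite{CEZB} suggested that their proportion tends to $1-q^{-1}$. Garton, Thunder and Weir \cite{GTW} found the distribution of the $a$-number of $y^2=f(x)$ over \emph{cubefree} polynomials $f$, and made the following conjecture for squarefree $f$. (A curve is ordinary when its $a$-number is $0$.)

\begin{conj}[\cite{GTW}]\label{conjGTW}
Let $q$ be a power of $3$. Among the monic squarefree $f\in\bF_q[x]$ of degree $2g+1$, or of degree $2g+2$, the proportion with $a$-number $a$ tends, as $g\to\infty$, to $1-q^{-1}$ if $a=0$ and to $q^{1-2a}(1-q^{-2})$ if $a>0$.
\end{conj}

We prove this conjecture, with an error term, in Theorem \ref{thm_anumber}.

\subsection{Statement of results}
We identify a binary form $f(X,Y)$ of known degree with the polynomial $f(1,x)$. For $f=\sum z_iX^{2n-2-i}Y^i$ in characteristic $3$, put
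\[ \eta(f)=\det\,(z_{3i-j})_{1\leq i,j\leq n-2}, \]
where $z_i=0$ outside the range $0\le i\le 2n-2$. This is the determinant of the Cartier--Manin matrix. We call $f$ \emph{ordinary} if it has no repeated root and $\eta(f)\neq0$. For $n=3$ we have $\eta(f)=z_2$.

\begin{thm}\label{thm_main}
Let $F$ be any field of characteristic $3$ and let $n\geq3$. The map $L\mapsto f_L$ is a $PGL_2(F)$-equivariant bijection from the generic subspaces of $\bP^n(F)$ onto the ordinary forms of degree $2n-2$ over $F$, taken up to scalars. Its inverse sends $f$ to the pencil of forms $A$ of degree $n$ with $(Af)''=0$.
\end{thm}

Hence two generic subspaces are equivalent exactly when their forms are, and the stabilizer of $L$ is that of the set of roots of $f_L$.

\begin{thm}\label{thm_count}
Let $q$ be a power of $3$, $n\geq3$ and $\ep>0$. The number of orbits of generic subspaces of size $|G|$ is
\[ (q-1)q^{2n-6}+O_\ep(q^{n-2+\ep n}), \]
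and the number of smaller orbits is $O(q^{n-2})$. The implied constants do not depend on $q$ or $n$.
\end{thm}

In low dimensions we get exact numbers. The column $n=3$ of Table \ref{table:1} is the main theorem of \cite{KP}. The table also shows that the exponent $n-2$ in Theorem \ref{thm_count} cannot be lowered for $n\le 5$.

\begin{thm}\label{thm_small}
Let $q$ be a power of $3$. For $n=3,4,5$, the number of orbits of generic subspaces of each size is given in Table \ref{table:1}.
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
size & $n=3$ & $n=4$ & $n=5$\\ \hline
$|G|$ & $q/3$ & $q^3-2q^2+2q-2$ & $q^5-q^4-q^3+\tfrac{10}{3}q^2-5q+3$\\
$|G|/2$ & $q-1$ & $2q^2-6q+7$ & $(4q^3-14q^2+23q-21)/2$\\
$|G|/3$ & $0$ & $q-1$ & $0$\\
$|G|/4$ & $(2q-6)/3$ & $2q-4$ & $(4q^2-21q+39)/6$\\
$|G|/6$ & $0$ & $q-2$ & $0$\\
$|G|/8$ & $0$ & $1$ & $q-3$\\
$|G|/24$ & $0$ & $1$ & $0$\\ \hline
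total & $2q-3$ & $q^3$ & $q^5-q^4+q^3-3q^2+4q-4$
\end{tabular}
\medskip
\caption{$G$-orbits of generic subspaces in characteristic $3$}
\label{table:1}
\end{table}

We do not obtain a closed formula for $n\geq6$. The next result gives the leading term for every stabilizer, and it holds in every characteristic.

\begin{thm}\label{thm_stab}
Fix any prime power $q$ and a subgroup $H$ of $G$. As $n\to\infty$, the number of orbits of generic subspaces of $PG(n,q)$ with stabilizer conjugate to $H$ is
\[ (c_H(n)+o(1))\,q^{(2n-2)/|H|}, \]
where $c_H(n)$ is given by \eqref{eq:cH} and depends on $n$ only modulo $|H|$. It is positive if and only if $H$ fixes a generic pencil of some degree $m\geq1$ with $m\equiv n \pmod{|H|}$. In particular it is positive if $n\equiv1\pmod{|H|}$ or $|H|=2$. For the trivial group it equals $(q-1)/q^4$.
\end{thm}

Theorem \ref{thm_count} is deduced from the following result, which implies Conjecture \ref{conjGTW}.

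\begin{thm}\label{thm_anumber}
Let $q$ be a power of $3$, let $g,a\geq1$ and let $\ep>0$. Among the monic squarefree $f\in\bF_q[x]$ of degree $2g+1$, or of degree $2g+2$, the proportion for which $y^2=f(x)$ has $a$-number at least $a$ is
\[ q^{1-2a}+O_\ep(q^{a-g+\ep g}). \]
The implied constant depends only on $\ep$.
\end{thm}

In \S\ref{two} we express genericity in terms of the Wronskian, and in \S\ref{three} we prove Theorem \ref{thm_main}. Theorems \ref{thm_anumber} and \ref{thm_count} are proved in \S\ref{four}, Theorem \ref{thm_small} in \S\ref{five}, and Theorem \ref{thm_stab} in \S\ref{six}.

\section{Geometric Setup}\label{two}

Let $F$ be a field, let $R=F[X,Y]$, and let $R_n$ be the space of forms of degree $n$. We regard $\bP^n(F)$ as $\bP(R_n^*)$. The points of $C$ are then the evaluation functionals, and hyperplanes are given by forms. A hyperplane contains a point of $C$, the tangent line there, or the osculating plane there, when its form vanishes at that point to order at least $1$, $2$ or $3$ respectively. Roots are always taken over $\overline F$, and primes denote derivatives with respect to $x=Y/X$.

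Let $A,B\in R_n$. Expand the pair in a local parameter $t$ at a point of $\bP^1(\overline F)$:
\[ (A,B)=v_0+v_1t+v_2t^2+\cdots,\qquad v_i\in\overline F^{\,2}. \]
We say that the pair is \emph{bad} at the point if
\begin{equation}\label{eq:bad} v_0\wedge v_1=v_0\wedge v_2=0, \end{equation}
and \emph{good} otherwise. Condition \eqref{eq:bad} says that $v_0=0$ or that $v_0,v_1,v_2$ span at most a line. In other words, the point is a common root of $A$ and $B$, or a triple root of a nontrivial linear combination of them. So $A,B$ is a basis of a generic pencil if and only if the pair is good everywhere.

Let $A,B$ be forms whose degrees $d_1,d_2$ are equal as elements of $F$. Then $AB'-A'B$ has degree at most $d_1+d_2-2$. We write $W(A,B)$ for the corresponding form of degree $d_1+d_2-2$. For a subspace $L$ of codimension two, put $f_L=W(A,B)$, where $A,B$ is a basis of $U_L$. This is well defined up to a nonzero scalar. The chain rule gives $W(A\circ\sigma,B\circ\sigma)=\det(\sigma)\,W(A,B)\circ\sigma$ for $\sigma\in GL_2(F)$, so $L\mapsto f_L$ is equivariant.

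\begin{lem}\label{generic_lem}
If the characteristic of $F$ is not $2$, then $L$ is generic if and only if $f_L$ is nonzero and has no repeated root.
\end{lem}
\begin{proof}
By equivariance it suffices to look at $x=0$. There $f_L=v_0\wedge v_1+2(v_0\wedge v_2)x+\cdots$, which vanishes to order at least $2$ exactly when \eqref{eq:bad} holds.
\end{proof}

\section{Generic subspaces and ordinary binary forms}\label{three}

In this section $F$ has characteristic $3$. Let $S=F[X^3,Y^3]$ and $S_d=S\cap R_d$. A form $E$ of degree $\equiv1\pmod3$ can be written uniquely as
\[ E=uX+vY+\kappa(E)X^2Y^2,\qquad u,v,\kappa(E)\in S. \]
The map $\kappa$ is $S$-linear. We call $E$ \emph{exact} if $\kappa(E)=0$. Equivalently $E''=0$, or the differential $E\,dx$ is exact. The exact forms span the free $S$-module $\mE=SX+SY$, which is stable under $GL_2(F)$.

For $f\in R_{2n-2}$ and $d\equiv n\pmod 3$, put
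\[ K_d(f)=\{A\in R_d : Af\text{ is exact}\}. \]
The coefficient of $x^{3i-1}$ in $x^{j-1}f$ is $z_{3i-j}$. So $(z_{3i-j})$ is the matrix of the map
\begin{equation}\label{eq:cartier} R_{n-3}\longrightarrow S_{3n-9},\qquad A\mapsto\kappa(Af), \end{equation}
and $\eta(f)\neq0$ if and only if $K_{n-3}(f)=0$.

If $f$ has no repeated root, the curve $y^2=f$ has genus $n-2$. Its regular differentials are $A\,dx/y=y^{-3}Af\,dx$ with $A\in R_{n-3}$. Its $a$-number $a(f)$ is the dimension of the space of exact regular differentials, so
\begin{equation}\label{eq:anumber} a(f)=\dim K_{n-3}(f). \end{equation}
In particular the form $f$ is ordinary exactly when the curve is.

We call a nonzero form \emph{cubefree} if all its roots have multiplicity at most $2$.

\begin{lem}\label{wronskian_lem}
\begin{enumerate}
\item If $A,B\in R_n$ and $f=W(A,B)$, then $A,B\in K_n(f)$.
\item If $f\in R_{2n-2}$ is cubefree, $A\in K_{d_1}(f)$ and $B\in K_{d_2}(f)$, then $f$ divides $W(A,B)$.
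\end{enumerate}
\end{lem}
\begin{proof}
(1) Third derivatives vanish in characteristic $3$. So $f'=AB''-A''B$ and $f''=A'B''-A''B'$. Hence
\[ (Af)''=A''(AB'-A'B)-A'(AB''-A''B)+A(A'B''-A''B')=0, \]
and likewise $(Bf)''=0$.

(2) Write $Af=u_1X+v_1Y$ and $Bf=u_2X+v_2Y$ with $u_i,v_i\in S$. Then
\[ f^2\,W(A,B)=W(Af,Bf)=u_1v_2-u_2v_1. \]
The right side lies in $S$, so it is a cube over $\overline F$. If $W(A,B)\neq0$, its multiplicity at each point is therefore congruent modulo $3$ to that of $f$. The latter is at most $2$, so $f$ divides $W(A,B)$.
\end{proof}

\begin{prop}\label{correspondence}
The map $L\mapsto f_L$ is a bijection from the subspaces of codimension two with $f_L$ cubefree onto the forms $f\in R_{2n-2}$ with $\eta(f)\neq0$, taken up to scalars. For these subspaces $U_L=K_n(f_L)$.
\end{prop}
\begin{proof}
Suppose that $\eta(f)\neq0$, so that \eqref{eq:cartier} is bijective. Then $f$ is cubefree. Indeed, if $\ell^3$ divided $f$ for a linear form $\ell$ over $\overline F$, it would divide every form in the image of \eqref{eq:cartier}. By $S$-linearity, $\kappa(fR_n)$ contains $X^3S_{3n-9}+Y^3S_{3n-9}=S_{3n-6}$. Hence
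\[ \dim K_n(f)=(n+1)-(n-1)=2. \]
Let $A,B$ be a basis of $K_n(f)$. By Lemma \ref{wronskian_lem}(2), $W(A,B)$ is a scalar multiple of $f$.

We claim that the scalar is nonzero. Otherwise $B/A$ is a nonconstant element of $F(x^3)$. Write it as $v/u$, with coprime forms $u,v\in S_d$ and $d\geq3$. Then $A=uA_0$ for a nonzero form $A_0$, and $u\,\kappa(A_0f)=\kappa(Af)=0$. So $X^{d-3}A_0\in K_{n-3}(f)$, a contradiction. Thus $K_n(f)$ is a pencil with Wronskian $f$.

Conversely, let $A,B$ be a basis of $U_L$ and suppose that $f=W(A,B)$ is cubefree. By Lemma \ref{wronskian_lem}(1), $U_L\subset K_n(f)$. Suppose that $0\neq A_0\in K_{n-3}(f)$. The forms $W(A_0,A)$ and $W(A_0,B)$ have degree $2n-5$ and are divisible by $f$, so they vanish. Then $A/A_0$ and $B/A_0$ have zero derivative, and hence so does $B/A$. This contradicts $f\neq0$. Therefore $\eta(f)\neq0$, and $U_L=K_n(f)$ by the dimension count above.
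\end{proof}

\subsection*{Proof of Theorem \ref{thm_main}}
Restrict the bijection of Proposition \ref{correspondence} to forms without repeated roots, and apply Lemma \ref{generic_lem}. \qed

\section{Binary forms with a given $a$-number}\label{four}

In this section $F=\bF_q$ has characteristic $3$ and $n=g+2$. Sums over forms run over nonzero forms up to scalars, and $\mu$ is the M\"obius function. The letter $P$ denotes an irreducible form, and $|P|=q^{\deg P}$. Thus
\[ Z(y)=\prod_P(1-y^{\deg P})^{-1}=\frac1{(1-y)(1-qy)}. \]
We write $k_+=\max(k,0)$ and $[k]=(q^{k_+}-1)/(q-1)$.

\subsection{Exact multiples of a form}
Let $\mE_j$ be the space of exact forms of degree $3j-2$. Its dimension is $2j_+$. For a nonzero form $M=\prod P^{\alpha_P}$, let $\mE(M)=\bigoplus_j\mE_j(M)$ be the submodule of $\mE$ consisting of multiples of $M$, and put
\[ M^\flat=\prod_{\alpha_P\equiv1\ (3)}P,\qquad c(M)=\sum_P\lceil2\alpha_P/3\rceil\deg P. \]
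Parts (1) and (4) of the next lemma are a homogeneous version of the description of the $a$-number by successive minima in \cite[\S2]{GTW}.

\begin{lem}\label{module_lem}
\begin{enumerate}
\item If $M$ is squarefree of degree $m$, there are integers $1\leq j_1\leq j_2$ with $j_1+j_2=m+2$ and
\[ \dim\mE_j(M)=(j-j_1+1)_++(j-j_2+1)_+\quad\text{for all } j. \]
We put $\gamma(M)=j_2-j_1$.
\item For any $M$, we have $\dim\mE_j(M)=\dim\mE_{j-k}(M^\flat)$, where $c(M)=2k+\deg M^\flat$.
\item For any $M$ and $j$, we have $0\leq q^{\dim\mE_j(M)}-q^{2j-c(M)}\leq q^{\gamma(M^\flat)}$.
\item If $f$ is squarefree of degree $2g+2$ and $i\geq0$, then $\dim\mE_{g+1-i}(f)=(a(f)-i)_+$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The quotient $\mE/\mE(M)$ embeds in $R/(M)$, on which $P^3\in S$ is a non-zero-divisor for any $P\nmid M$. So the quotient has projective dimension at most one over the polynomial ring $S$, and $\mE(M)$ is a graded free module. It contains $M^3\mE$, so its rank is $2$. Taking a basis in $\mE_{j_1}$ and $\mE_{j_2}$ gives the dimension formula.

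For large $j$ the $m$ roots of $M$ impose independent conditions on $\mE_j$. Indeed, over $\overline{\bF_q}$, a suitable cube times a linear form vanishes at all these roots but a chosen one. Hence $2j+2-j_1-j_2=2j-m$.

(2) A nonzero exact form has no root of multiplicity $\equiv2\pmod3$, as one sees by moving the root to $x=0$. Let $N=\prod P^{\lfloor(\alpha_P+1)/3\rfloor}$, a form of degree $k$. Then an exact form is divisible by $M$ if and only if it is divisible by $N^3M^\flat$. Since $\kappa$ is $S$-linear, $\mE(M)=N^3\mE(M^\flat)$.

(3) By (2) we may take $M$ squarefree. By (1), $\dim\mE_j(M)\geq2j-m$, with equality for $j\geq j_2-1$. For smaller $j$ the dimension is at most $\gamma(M)$.

(4) Here $j_1=g+2-\gamma(f)/2$ and $j_2\geq g+2$, so the dimension is $(\gamma(f)/2-i)_+$. For $i=0$ it equals $a(f)$ by \eqref{eq:anumber}.
\end{proof}

\subsection{The sieve}
Let $\mF$ be the set of squarefree forms of degree $2g+2$, up to scalars, and let $\mF'$ be the subset of forms not divisible by $X$. Then $\mF'$ and $\mF\setminus\mF'$ correspond to the monic squarefree polynomials of degree $2g+2$ and $2g+1$. We treat $\mF$ and $\mF'$ together, with the following notation for a form $A$ and a squarefree form $D$:
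\[
\begin{array}{llll}
\text{for }\mF: & D^*=D^2, & A^+=A, & \theta=1;\\
\text{for }\mF': & D^*=D^2/\gcd(D,X),\quad & A^+=XA,\quad & \theta=q/(q+1).
\end{array}
\]
In both cases the family has $\theta(1-q^{-2})q^{2g+2}$ members, and its indicator function is $f\mapsto\sum_{D^*\mid f}\mu(D)$.

For $i\geq0$ put
\[ t_i=\sum_f[a(f)-i],\qquad j=g+1-i,\qquad e=g-1-3i, \]
where $f$ runs over the family. Since $[k]-q[k-1]$ is $1$ for $k>0$ and $0$ otherwise,
\begin{equation}\label{eq:tail} \#\{f : a(f)>i\}=t_i-q\,t_{i+1}. \end{equation}
By Lemma \ref{module_lem}(4), $t_i$ counts the pairs $(A,f)$ with $\deg A=e$ and $Af$ exact. So $t_i=0$ if $e<0$. For $e\ge0$ we fix $A$ and sieve in $f$, which gives
\[ t_i=\sum_{\deg A=e}\ \sum_D\mu(D)\,[\dim\mE_j(AD^*)]. \]
Write $D=D_1D_2$, with $D_1\mid A^+$ and $D_2$ prime to $A^+$. By Lemma \ref{module_lem}(2), the dimension depends on $D_2$ only through its degree $r$. Therefore
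\begin{equation}\label{eq:exact}
t_i=\sum_{\deg A=e}\ \sum_{D_1\mid A^+}\mu(D_1)\sum_{r\geq0}m_A(r)\,[\dim\mE_{j-r}(AD_1^*)],
\end{equation}
where $m_A(r)$ is the sum of $\mu(D_2)$ over the $D_2$ of degree $r$. These numbers are given by
\begin{equation}\label{eq:mA}
\sum_{r\ge0} m_A(r)z^r=(1-z)(1-qz)\prod_{P\mid A^+}(1-z^{\deg P})^{-1}.
\end{equation}

Let $0<\ep<1/2$. In the rest of this section all implied constants depend only on $\ep$. We use the standard fact that both the number of divisors of $M$ and the product $\prod_{P\mid M}(1-|P|^{-\ep})^{-1}$ are $\ll q^{\ep\deg M}$. This is uniform in $q$: the factor at $P$ can exceed $|P|^{\ep\alpha_P}$ only if $|P|$ is bounded in terms of $\ep$, and then only by a bounded ratio.

\begin{prop}\label{sieve_prop}
Let $\Phi_e$ be the coefficient of $y^e$ in
\[ \Phi(y)=\sum_{A}\sum_{D}\mu(D)\,q^{\deg A-c(AD^*)}\,y^{\deg A}. \]
Then
\[ t_i=\frac{q^{g+3+i}}{q-1}\,\Phi_e+O(q^{e+2+7\ep n}). \]
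\end{prop}
\begin{proof}
We may assume $e\geq0$. In \eqref{eq:exact}, put $M=AD_1^*$ and replace $[\dim\mE_{j-r}(M)]$ by $q^{2(j-r)-c(M)}/(q-1)$. We have $c(AD^*)=c(M)+2r$ and $2j-e=g+3+i$, so this produces the main term.

By Lemma \ref{module_lem}(3), each bracket changes by at most $q^{\gamma(M^\flat)}/(q-1)$. If $r>j$ the bracket is zero, so it changes by at most $q^{2(j-r)}/(q-1)$. Cauchy's estimate for \eqref{eq:mA} on the circle $|z|=q^{-\ep}$ gives $m_A(r)\ll q^{1+\ep(r+n)}$. So the sum over $r$ changes by $O(q^{\gamma(M^\flat)+3\ep n})$. There are $O(q^{\ep n})$ choices of $D_1$, and $M^\flat$ divides $A^+$, whose degree is at most $e+1$. The total error is therefore
\[ \ll q^{4\ep n}\sum_{m\leq e+1}q^{e+1-m}\sum_{\substack{N\text{ squarefree}\\ \deg N=m}}q^{\gamma(N)}. \]
A form $N$ in the inner sum with $\gamma(N)=\gamma$ divides a nonzero element of $\mE_{j_1}$, where $2j_1=m+2-\gamma$. Up to scalars there are at most $2q^{m+1-\gamma}$ such elements. Each has degree at most $2n$, and so has $O(q^{2\ep n})$ divisors. Since $0\le\gamma\leq m$, the inner sum is $O(nq^{m+1+2\ep n})$. The result follows, as $n^2\ll q^{\ep n}$.
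\end{proof}

\begin{lem}\label{euler_lem}
For $e\geq0$ we have $\Phi_e-q^2\Phi_{e-3}=\theta(1-q^{-1})(1-q^{-2})q^e+O(q^{\ep e})$.
\end{lem}
\begin{proof}
For small $|y|$ the series $\Phi$ converges absolutely and has an Euler product. Put $Q=|P|$ and $w=y^{\deg P}$. For the family $\mF$, the factor at $P$ is
\[ \sum_{\alpha\geq0}(Qw)^\alpha\bigl(Q^{-\lceil2\alpha/3\rceil}-Q^{-\lceil2(\alpha+2)/3\rceil}\bigr)
=\frac{(1-Q^{-1})(1+Q^{-1}+w+w^2)}{1-Qw^3}. \]
The product of $(1+w+w^2)/(1-Qw^3)$ over all $P$ is $Z(y)Z(qy^3)/Z(y^3)$. Hence
\[ (1-q^2y^3)\,\Phi(y)=\frac{(1+y+y^2)\,\Psi(y)}{1-qy}, \]
where
\[ \Psi(y)=\prod_P(1-Q^{-1})\Bigl(1+\frac{Q^{-1}}{1+w+w^2}\Bigr). \]
On $|y|\leq q^{-\ep}$ the factors of $\Psi$ are $1+O(Q^{-1-\ep})$. So $\Psi$ is holomorphic for $|y|<1$, and is $O(1)$ on $|y|\le q^{-\ep}$. At $y=1/q$ the factor at $P$ is $(1-Q^{-2})^2/(1-Q^{-3})$. Thus $\Psi(1/q)=Z(q^{-3})/Z(q^{-2})^2$, and
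\[ (1+q^{-1}+q^{-2})\,\Psi(1/q)=(1-q^{-1})(1-q^{-2}). \]
Moving the contour in Cauchy's formula to $|y|=q^{-\ep}$ gives the assertion for $\mF$.

For $\mF'$ only the factor at $P=X$ is different. There $\alpha+2$ is replaced by $\alpha+1$, and the factor becomes $(1-q^{-1})(1+y)/(1-qy^3)$. The corresponding factor of $\Psi$ becomes $(1-q^{-1})(1+y)/(1+y+y^2)$. This preserves the bound on $\Psi$ and multiplies $\Psi(1/q)$ by $q/(q+1)$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm_anumber}}
By \eqref{eq:tail}, Proposition \ref{sieve_prop} and Lemma \ref{euler_lem},
\[ \#\{f : a(f)>i\}=\theta(1-q^{-2})q^{2g+1-2i}+O(q^{g+2+i+7\ep n}) \]
when $e\geq0$. The formula also holds when $e<0$, since then the left side is zero and $2g+1-2i\leq g+1+i$. The main term is $q^{-1-2i}$ times the size of the family. By subtraction the same is true for $\mF\setminus\mF'$. Each of these families has $\gg q^{2g+1}$ members, and $n\leq3g$. It remains to put $i=a-1$ and rename $\ep$. \qed

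\subsection*{Proof of Theorem \ref{thm_count}}
Let $N_n$ be the number of generic subspaces of $PG(n,q)$. We have $|\mF|=q^{2n-5}|G|$. So Theorem \ref{thm_main} and the case $a=1$ of Theorem \ref{thm_anumber} give
\[ N_n/|G|=(q-1)q^{2n-6}+O(q^{n-2+\ep n}). \]
Over $\overline{\bF_q}$, an element $\sigma\in G$ of order $m>1$ is conjugate to $x\mapsto\zeta x$ or to $x\mapsto x+1$. So the eigenspaces in $R_{2n-2}$ of a matrix representing $\sigma$ have dimension at most $\lceil(2n-1)/m\rceil$, and their dimensions add up to at most $2n-1$. Consequently each of the $q^2$ involutions fixes $O(q^{n-1})$ forms up to scalars, and every other $\sigma\neq1$ fixes $O(q^{n-2})$. Burnside's lemma now gives
\[ \sum_{\text{orbits }\mO}\Bigl(1-\frac{|\mO|}{|G|}\Bigr)=\frac1{|G|}\sum_{\sigma\neq1}\#\{L\text{ generic}:\sigma L=L\}=O(q^{n-2}). \]
Each orbit of size less than $|G|$ contributes at least $1/2$ on the left. So there are $O(q^{n-2})$ such orbits, and $N_n/|G|+O(q^{n-2})$ orbits of size $|G|$. \qed

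\section{$G$-orbits of generic subspaces for $n\leq5$}\label{five}

We continue to assume that $q$ is a power of $3$.

\begin{prop}\label{mass_prop}
For $n=3,4,5$, the ratio $N_n/|G|$ equals $q-1$, $q^3-q^2$ and $q^5-q^4-1$ respectively.
\end{prop}
\begin{proof}
We use \eqref{eq:exact} for the family $\mF$, with $i=0$, $j=n-1$ and $e=n-3\leq2$. Here $t_1=0$, so $N_n=q^{2n-5}|G|-t_0$. For squarefree $M$ of degree $0$, $1$ or $2$, the pair $(j_1,j_2)$ is $(1,1)$, $(1,2)$ or $(2,2)$, because $\mE_1$ consists of linear forms. So the bracket in \eqref{eq:exact} is $[2j-2r-c(AD_1^2)]$.

For $n=3$ we get $t_0=[4]-(q+1)[2]=|G|$. For $n=4$, each of the $q+1$ linear forms $A$ contributes $([5]-[4])-q([3]-[2])=q^4-q^3$, so $t_0=q^2|G|$. For $n=5$ there are three kinds of $A$.
\begin{enumerate}
\item For the $q+1$ squares, $m_A=(1,-q,0,\dots)$ and the sum over $D_1$ is $[6-2r]-[5-2r]$. Each contributes $q^5-q^4$.
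\item For the $q(q+1)/2$ products of two distinct linear forms, $m_A=(1,1-q,1-q,\dots)$ and the sum over $D_1$ is $[6-2r]-2[5-2r]+[4-2r]$. Each contributes $(q-1)(q^4-q^3+q^2-q+1)$.
\item For the $q(q-1)/2$ irreducible forms, $m_A=(1,-1-q,1+q,\dots)$ and the sum over $D_1$ is $[6-2r]-[4-2r]$. Each contributes $(q+1)(q^4-q^3-q^2+q+1)$.
\end{enumerate}
Adding, we get $t_0=(q^4+1)|G|$.
\end{proof}

\subsection{Orbits over the algebraic closure}
Let $\phi$ be the $q$-th power Frobenius map. We call an orbit of $PGL_2(\overline{\bF_q})$ \emph{stable} if $\phi$ preserves it. We use the following consequence of Lang's theorem \cite[Theorem 21.11]{MT}.

\begin{lem}\label{lang_lem}
A stable orbit of ordinary forms contains a form $f$ defined over $\bF_q$. Let $\Gamma$ be the stabilizer of $f$ in $PGL_2(\overline{\bF_q})$. The $G$-orbits of forms over $\bF_q$ in this orbit correspond to the orbits of $\Gamma$ acting on itself by $\beta\cdot\sigma=\beta\sigma\phi(\beta)^{-1}$. Corresponding orbits have stabilizers of the same order.
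\end{lem}

It follows that each stable orbit contains exactly $|G|$ forms over $\bF_q$, so there are $N_n/|G|$ stable orbits. The way a stable orbit splits depends only on its \emph{type}, by which we mean $\Gamma$ together with the outer automorphism induced by $\phi$. The type can be read off from any $f$ in the orbit: if $\phi(f)=\sigma f$, the outer automorphism is that of $\beta\mapsto\sigma^{-1}\phi(\beta)\sigma$.

Let $V=\{x\mapsto\pm x^{\pm1}\}$. Every four-group in $PGL_2(\overline{\bF_q})$ is conjugate to $V$. We write $V^{(k)}$ for the type in which $\phi$ acts on $V$ with order $k$. We write $D_4^{\rm in}$ and $D_4^{\rm out}$ for the two types of the dihedral group of order $8$. The second column of Table \ref{table:2} lists the stabilizer orders given by Lemma \ref{lang_lem}. For an inner action these are the orders of the centralizers in $\Gamma$. For $D_4^{\rm out}$ they come from the conjugation action of $D_4$ on its nontrivial coset in the dihedral group of order $16$.

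\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\footnotesize
\begin{tabular}{c|c|ccc}
type & orders & $n=3$ & $n=4$ & $n=5$\\ \hline
$1$ & $1$ & $0$ & $q^3-2q^2+2q-2$ & $q^5-q^4-q^3+3q^2-5q+3$\\
$\bZ/2\bZ$ & $2,2$ & $0$ & $q^2-4q+5$ & $q^3-4q^2+7q-6$\\
$V^{(1)}$ & $4,4,4,4$ & $(q-3)/6$ & $(q-3)/2$ & $(q-3)(q-6)/6$\\
$V^{(2)}$ & $2,2$ & $(q-1)/2$ & $(q-1)/2$ & $(q-1)(q-2)/2$\\
$V^{(3)}$ & $1$ & $q/3$ & $0$ & $q^2/3$\\
$S_3$ & $2,3,6$ & $0$ & $q-2$ & $0$\\
$D_4^{\rm in}$ & $4,4,4,8,8$ & $0$ & $0$ & $(q-3)/2$\\
$D_4^{\rm out}$ & $2,4,4$ & $0$ & $0$ & $(q-1)/2$\\
$S_4$ & $3,4,4,8,24$ & $0$ & $1$ & $0$
\end{tabular}
\medskip
\caption{The number of stable orbits of each type}
\label{table:2}
\end{table}

\subsection{Proof of Theorem \ref{thm_small}}
Table \ref{table:1} follows from Table \ref{table:2} by addition, so we verify the last three columns of Table \ref{table:2}. Let $\imath$ be a square root of $-1$.

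The free orbits of $V$ on $\bP^1$ are the sets of roots of $x^4+\alpha x^2+1$ with $\alpha\neq\pm1$. The normalizer of $V$, taken modulo $V$, is $\Aut(V)\simeq S_3$. It acts faithfully on the $\alpha$-line and permutes the three values $\infty,\pm1$. So it acts on $\tau=1/\alpha$ by the maps $\tau\mapsto\pm\tau+b$ with $b\in\bF_3$. Let $\sigma_1,\sigma_2,\sigma_3$ be the maps sending $\tau$ to $\tau$, $-\tau$ and $\tau+1$. The number of stable orbits of type $V^{(k)}$ is the number of $f$ with $\Gamma=V$ and $\phi(f)=\sigma_kf$, divided by the order of the centralizer of $\sigma_k$ in $S_3$. These orders are $6$, $2$ and $3$.

\subsubsection{The case $n=3$}
The double transpositions of four points are induced by a four-group, which is normal in $\Gamma$. So we may take $f=x^4+\alpha x^2+1$. Since $\eta(f)=\alpha$, the form is ordinary exactly when $\tau\in\overline{\bF_q}\setminus\bF_3$. The group $S_3$ acts freely on this set, so $\Gamma=V$. The equations $\tau^q=\sigma_k(\tau)$ have $q-3$, $q-1$ and $q$ solutions in it. This gives the column $n=3$.

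\subsubsection{The case $n=4$}
Here $\eta=z_2z_4-z_1z_5$. By Igusa \cite[\S8]{Igusa}, the stabilizer of a squarefree sextic in characteristic $3$ is trivial, $\bZ/2\bZ$, $V$, $S_3$, $S_4$ or $\bZ/5\bZ$. The last two groups occur only for the orbits of $x^5+x$ and $x^5+1$. The first of these forms is ordinary and the second is not.

If $3$ divides $|\Gamma|$, we may assume that $\Gamma$ contains $x\mapsto x+1$. After a translation, $f=(x^3-x)^2-t$ with $t\neq0$, and $\eta(f)=1$. The subgroups of order $3$ of $\Gamma$ are conjugate, and the normalizer of ours consists of the maps $x\mapsto\pm x+b$. So the orbit determines $t$. This gives $q-1$ stable orbits, of which one has type $S_4$ and $q-2$ have type $S_3$.

If $\Gamma$ contains a four-group, or an involution fixing a root, then $f$ is equivalent to $x(x^4+tx^2+1)$ with $t\neq\pm1$. This form is fixed by $V$ and has $\eta=-1$. In the group $S_4$ above, an involution fixing a root is the square of an element of order $4$. So $\Gamma=S_4$ if $t=0$, and $\Gamma=V$ otherwise. An equivalence between two forms with $t\ne0$ normalizes $V$ and preserves $\{0,\infty\}$, so it has the shape $x\mapsto\imath^kx^{\pm1}$. Hence $t^2$ is a complete invariant. The map $x\mapsto\imath x$ changes the sign of $t$ and interchanges the involutions $x\mapsto\pm1/x$. So the type is $V^{(1)}$ if $t^q=t$, and $V^{(2)}$ if $t^q=-t$. This gives $(q-3)/2$ and $(q-1)/2$ stable orbits.

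Next we count the stable orbits of pairs $(f,\iota)$, where $f$ is ordinary and $\iota\in\Gamma$ is an involution fixing no root. We may take $\iota(x)=-x$ and $f=x^6+ux^4+vx^2+1$. The only sixth roots of unity are $\pm1$, so the unordered pair $\{u,v\}$ is a complete invariant. The conditions on $\eta$ and on the discriminant are $uv\neq0$ and $(u+v)^3\neq(uv)^2$. So there are $(q-1)^2$ stable orbits of pairs.

The stable orbits of pairs over a given stable orbit of forms correspond to the $\phi$-stable conjugacy classes of such involutions in $\Gamma$. For the types $\bZ/2\bZ$, $V^{(1)}$, $V^{(2)}$, $S_3$ and $S_4$ there are $1,2,0,1$ and $1$ such classes. Thus the type $\bZ/2\bZ$ occurs
\[ (q-1)^2-(q-3)-(q-2)-1=q^2-4q+5 \]
times. The entry for the trivial type now follows from Proposition \ref{mass_prop}.

\subsubsection{The case $n=5$}
Here
\[ \eta(f)=\det\begin{pmatrix}z_2&z_1&z_0\\ z_5&z_4&z_3\\ z_8&z_7&z_6\end{pmatrix}. \]
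Suppose that an element of $\Gamma$ of prime order fixes a root. Its order divides $7$ or $6$. It is not $3$, since an element of order $3$ has only one fixed point. If the order is $7$, then $f$ is equivalent to $x^7+1$. If it is $2$, then $f$ is equivalent to an odd polynomial. In both cases $\eta(f)=0$. So $\Gamma$ acts freely on the roots of an ordinary form, and $|\Gamma|$ divides $8$.

If $\Gamma$ has an element of order $4$, we may take $f=x^8+tx^4+1$. This form is ordinary exactly when $t\notin\bF_3$. Then $\Gamma=\{x\mapsto\imath^kx^{\pm1}\}\simeq D_4$, and $t^2$ is a complete invariant. The sign of $t$ is changed by $x\mapsto\sqrt\imath\,x$, which induces an outer automorphism of $\Gamma$. The map $\phi$ itself induces an inner one. So there are $(q-3)/2$ stable orbits of type $D_4^{\rm in}$ and $(q-1)/2$ of type $D_4^{\rm out}$. In all other cases $\Gamma$ is trivial, $\bZ/2\bZ$ or a four-group.

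If $\Gamma\supset V$, then $f=(x^4+\alpha_1x^2+1)(x^4+\alpha_2x^2+1)$ and
\[ \eta(f)=(\alpha_1\alpha_2-1)\bigl((\alpha_1+\alpha_2)^2-1\bigr). \]
Write $\{1/\alpha_1,1/\alpha_2\}=\{s\pm\sqrt\delta\}$, with the convention that $\delta=\infty$ stands for $\{s,\infty\}$. The group $S_3$ fixes $\delta$ and acts on $s$ as it does on $\tau$. The form $f$ is ordinary exactly when either $\delta=\infty$ and $s\notin\bF_3$, or $\delta$ is finite and different from all of
\begin{equation}\label{eq:seven} 0,\qquad(s-b)^2,\qquad(s-b)^2-1\qquad(b\in\bF_3). \end{equation}
Since $V$ is normal in $\Gamma$, we have $\Gamma=V$ exactly when $s\notin\bF_3$. The seven values \eqref{eq:seven} are then distinct. The condition $\phi(f)=\sigma_kf$ means that $s^q=\sigma_k(s)$ and $\delta\in\bF_q\cup\{\infty\}$. For $k=1,2,3$ there are $q-3$, $q-1$ and $q$ choices of $s$, and $7$, $3$ and $1$ of the values \eqref{eq:seven} lie in $\bF_q$. This gives $(q-3)(q-6)/6$, $(q-1)(q-2)/2$ and $q^2/3$ stable orbits.

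Finally we count pairs $(f,\iota)$ as before. Take $\iota(x)=-x$ and $f=w(x^2)$, where $w(u)=\sum_{k=0}^4w_ku^k$ and $w_0w_4\neq0$. Then $\eta(f)=w_2(w_1w_3-w_0w_4)$, and we scale so that $w_2=1$. The centralizer of $\iota$ acts by $w_k\mapsto\lambda^{k-2}w_k$ and $w_k\mapsto w_{4-k}$. Its orbits are parametrized by the triples
\[ (p,r,s)=(w_0w_4,\ w_1w_3,\ w_0w_3^2+w_4w_1^2),\qquad p\neq0. \]
Indeed, a triple determines the unordered pair $\{w_0w_3^2,w_4w_1^2\}$, whose product is $pr^2$. Once this pair is ordered and $w_4=1$, it determines $(w_1,w_3)$ up to a common sign. We have $\eta(f)=r-p$, and the discriminant of $w$ is $(p-r)^3+(p-r)^2+p-s$. So there are $(q-1)^3$ stable orbits of pairs.

The types $\bZ/2\bZ$, $V^{(1)}$, $V^{(2)}$, $V^{(3)}$, $D_4^{\rm in}$ and $D_4^{\rm out}$ have $1,3,1,0,3$ and $1$ stable classes of involutions. Thus the type $\bZ/2\bZ$ occurs
\[ (q-1)^3-(q^2-4q+5)=q^3-4q^2+7q-6 \]
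times. Proposition \ref{mass_prop} gives the remaining entry. \qed

\section{$G$-orbits with a given stabilizer}\label{six}

In this section $q$ is any fixed prime power. We use Poonen's function field version of Ekedahl's sieve. The substitution \eqref{eq:subst} below is also taken from \cite{Poonen}.

\begin{lem}[{\cite[Lemma 5.1]{Poonen}}]\label{poonen_lem}
Let $F_1,F_2\in\bF_q[T][x_1,\dots,x_k]$ be relatively prime over $\bF_q(T)$. Among the $u\in\bF_q[T]^k$ with $\deg u_i\leq d_i$ for all $i$, consider the proportion for which $F_1(u)$ and $F_2(u)$ have a common irreducible factor of degree at least $M$. The upper limit of this proportion as all $d_i\to\infty$ tends to $0$ as $M\to\infty$.
\end{lem}

\subsection{Invariant pencils as sections of a bundle}
Let $h=|H|$, and let $\tilde H$ be the preimage of $H$ in $GL_2(q)$. The quotient map $\pi:\bP^1\to\bP^1/H\simeq\bP^1$ is given by two coprime forms $\pi_0,\pi_1$ of degree $h$. The group $\tilde H$ acts on both through the same character $\psi$. Write $n=n_0+th$ with $1\leq n_0\leq h$.

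Let $U$ run over the finitely many isomorphism classes of two-dimensional representations of $\tilde H$ over $\bF_q$ on which scalar matrices act as they do on $R_{n_0}$. Then $U^*\otimes\mO(n_0)$ is an $H$-equivariant bundle. Put
\[ \mV_U=\bigl(\pi_*(U^*\otimes\mO(n_0))\bigr)^H. \]
By Galois descent, $\pi^*\mV_U\to U^*\otimes\mO(n_0)$ is an isomorphism away from the ramification points of $\pi$. So $\mV_U$ is a vector bundle of rank two, say $\mO(b_1)\oplus\mO(b_2)$. By the projection formula,
\[ H^0(\mV_U(t))=\operatorname{Hom}_{\tilde H}(U\otimes\psi^t,R_n). \]
After choosing a basis of $U$, a section of $\mV_U(t)$ is thus a pair of forms of degree $n$. We call the section good at a closed point $y$ of the quotient line if this pair is good, in the sense of \S\ref{two}, at the points above $y$.

A generic pencil fixed by $H$ is isomorphic to $U\otimes\psi^t$ for exactly one $U$. Hence the number of such pencils is
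\begin{equation}\label{eq:fixed}
\sum_U\frac{\#\{\text{sections of }\mV_U(t)\text{ that are good everywhere}\}}{|\Aut U|}.
\end{equation}

Goodness at $y$ depends only on the $2$-jet of the section at $y$, and is unchanged on multiplying by a local unit. So the proportion $\delta_y(U)$ of good $2$-jets at $y$ does not depend on $t$.

\begin{prop}\label{density_prop}
If $y$ is not a branch point of $\pi$, then $\delta_y(U)=(1-q^{-2\deg y})^2$. As $t\to\infty$, the proportion of sections of $\mV_U(t)$ that are good everywhere tends to $\prod_y\delta_y(U)$.
\end{prop}
\begin{proof}
Let $y$ be a non-branch point, and let $(u^{(0)},u^{(1)},u^{(2)})$ be the $2$-jet of a section at a geometric point of $y$. Choose a point above that geometric point. Since $\pi$ is \'etale there, the jet $(v_0,v_1,v_2)$ of \S\ref{two} is obtained from $(u^{(0)},u^{(1)},u^{(2)})$ by an invertible block triangular linear map. By \eqref{eq:bad}, all jets with $u^{(0)}=0$ are bad. For each $u^{(0)}\neq0$, the bad pairs $(u^{(1)},u^{(2)})$ form an affine subspace of codimension two. The set of bad jets does not depend on the chosen point, because $H$ is transitive on the fibres of $\pi$. It is therefore defined over the residue field of $y$, and the formula for $\delta_y(U)$ follows.

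For large $t$, the jets at any fixed finite set of points are independent and uniformly distributed. So it suffices to bound the proportion of sections that are bad at some point of degree at least $M$. We show that its upper limit as $t\to\infty$ tends to $0$ as $M\to\infty$.

Let $T$ be an affine coordinate on the quotient line. A section is a pair of polynomials $u_1,u_2\in\bF_q[T]$ with $\deg u_i\leq t+b_i$. Its jets are the values of the six Hasse derivatives of $u_1,u_2$ of order at most $2$. Away from the branch points, the bad jets form a constructible subset of $\bA^1\times\bA^6$, defined over $\bF_q$, whose fibres have codimension two. So they lie in the common zero set of two relatively prime polynomials over $\bF_q$.

Put $r=q^2$, and write uniquely
\begin{equation}\label{eq:subst} u_i=\sum_{l=0}^{r-1}T^l\,u_{il}^{\,r},\qquad u_{il}\in\bF_q[T],\quad\deg u_{il}\leq(t+b_i-l)/r. \end{equation}
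For $k\leq2$, the $k$-th Hasse derivative of $u_i$ is $\sum_l\binom lkT^{l-k}u_{il}^{\,r}$. These expressions define a morphism $\bA^1\times\bA^{2r}\to\bA^1\times\bA^6$. It is flat, being the $r$-th power map on the $u_{il}$ followed by a fibrewise surjective linear map. So our two polynomials remain relatively prime as polynomials in $T$ and the $u_{il}$. Lemma \ref{poonen_lem} now gives the required bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm_stab}}
For large $t$, the bundle $\mV_U(t)$ has $q^{2t+\deg\mV_U+2}$ sections. By \eqref{eq:fixed} and Proposition \ref{density_prop}, the number of generic pencils fixed by $H$ is
\[ q^{2t}\Bigl(\sum_U\frac{q^{\deg\mV_U+2}}{|\Aut U|}\prod_y\delta_y(U)+o(1)\Bigr). \]
The same formula shows that a subgroup properly containing $H$ fixes only $O(q^{n/h})=o(q^{2t})$ generic pencils. So the formula also counts the generic pencils with stabilizer exactly $H$. An orbit with stabilizer conjugate to $H$ contains $|N_G(H)|/h$ of these. This proves the asymptotic formula, with
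\begin{equation}\label{eq:cH}
c_H(n)=\frac{h\,q^{(2-2n_0)/h}}{|N_G(H)|}\sum_U\frac{q^{\deg\mV_U+2}}{|\Aut U|}\prod_y\delta_y(U).
\end{equation}

If $c_H(n)>0$, then $H$ fixes generic pencils in all large degrees congruent to $n$ modulo $h$. Conversely, suppose that $H$ fixes a generic pencil of degree $m\equiv n\pmod h$. Its jets show that, for the corresponding $U$, every $\delta_y(U)$ is positive. The product in \eqref{eq:cH} converges absolutely, so $c_H(n)>0$. The pencil $R_1$ is generic and is fixed by every $H$. If $h=2$, the pencil spanned by $\pi_0$ and $\pi_1$ is also generic. This gives the two special cases.

Finally, let $H$ be trivial. Then $n_0=1$, $U=R_1$ and $\mV_U=\mO(1)\oplus\mO(1)$, and there are no branch points. Hence
\[ c_H(n)=\frac{q^4(1-q^{-1})^2(1-q^{-2})^2}{|G|\,|GL_2(q)|}=\frac{q-1}{q^4}. \]
This completes the proof. \qed

\end{document}
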